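\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\spn}{span}

\title{On the Complexity of Global Modular Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dichotomy theorem of Bulatov and Zhuk determines which constraint satisfaction problems (CSPs) over a finite domain are solvable in polynomial time. It does not apply once a solution must also satisfy a congruence involving all of the variables. Brakensiek, Gopi and Guruswami \cite{BGG19} studied this problem over the Boolean domain, and their work leaves larger domains open.

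We settle the problem for every finite domain and every prime power modulus. Each tractable CSP with constants remains tractable under any fixed number of congruences modulo a fixed prime power, and more generally under an equation over a fixed $p$-group. The algorithm computes a short list of solutions that satisfies exactly the same low-degree polynomial identities modulo $p$ as the whole solution set.

We also show that the result extends to no other group or monoid. Assuming the Exponential Time Hypothesis, a global equation over a finite monoid preserves the tractability of all CSPs with constants if and only if the monoid is a group of prime power order.
\end{abstract}

\section{Introduction}

Constraint satisfaction problems are a common language for satisfiability, graph homomorphism and systems of equations. Their complexity is completely understood: for each finite set $\Gamma$ of relations on a finite domain $D$, the problem $\CSP(\Gamma)$ is in P or is NP-complete \cite{Bul17,Zhu20}. In this theory a constraint reads a bounded number of variables. Many natural requirements, such as the parity of the size of a solution, read all of them.

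As an illustration, take a set of Horn clauses on the variables $x_1,\dots,x_n$ and ask for a satisfying assignment of odd weight:
\[
\text{Find } x\in\{0,1\}^n \text{ satisfying the clauses, subject to }\ x_1+\dots+x_n\equiv 1 \pmod 2 .
\]
One could use partial sums to break the congruence into equations on three variables. However, Horn clauses and such equations together form an NP-complete language \cite{Sch78}, so the dichotomy theorem gives no algorithm. The problem is nevertheless in P.

More generally, fix a finite monoid $M$. An instance of $\CSP(\Gamma,M)$ consists of an instance of $\CSP(\Gamma)$ on variables $x_1,\dots,x_n$, maps $g_1,\dots,g_n\colon D\to M$, and a target $h\in M$. The question is whether some solution satisfies the \emph{global constraint}
\begin{equation}\label{eq:global}
g_1(x_1)\,g_2(x_2)\cdots g_n(x_n)=h .
\end{equation}
Taking $M=\Z_m^s$ gives $s$ weighted congruences modulo $m$. Taking the transition monoid of a finite automaton expresses that the automaton accepts the word $x_1\cdots x_n$.

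Bulatov and Marx \cite{BM10} classified CSPs in which the \emph{exact} number of variables taking each value is prescribed. That requirement destroys most tractable cases, including Horn-SAT and 2-SAT. Congruences turn out to be milder. N\"agele, Sudakov and Zenklusen \cite{NSZ19} showed that a submodular function can be minimized in polynomial time subject to a congruence modulo a fixed prime power. Motivated by this, Brakensiek, Gopi and Guruswami \cite{BGG19} began the study of CSPs with a global congruence. They treated the three basic Boolean problems, namely 2-SAT, Horn-SAT and linear equations modulo $2$, and determined the tractable moduli for each under the Exponential Time Hypothesis (ETH). For instance, Horn-SAT stays in P precisely when the modulus is a prime power.

Each of the three algorithms in \cite{BGG19} relies on an explicit description of the solution space. Schaefer's theorem makes such a case analysis possible on two elements, but there is no comparable list of cases for larger domains. To our knowledge it was open whether every tractable CSP with constants stays tractable under even a single parity constraint.

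\subsection{Our Results}

We prove that it does, and we determine exactly which monoids behave in this way. The boundary of tractability is the usual one for CSPs with constants, the existence of an idempotent weak near-unanimity (WNU) polymorphism. Definitions are in Section~\ref{sec:prelims}.

\begin{theorem}\label{thm:dichotomy}
Let $\Gamma$ be a finite constraint language over a finite domain $D$, and let $p$ be a prime.
\begin{enumerate}
\item If $\Gamma$ has an idempotent WNU polymorphism, then $\CSP(\Gamma,G)$ is in P for every finite $p$-group $G$.
\item Otherwise $\CSP(\Gamma,\Z_p^{|D|})$ is NP-complete. If in addition $\Gamma$ contains all constants, then $\CSP(\Gamma,M)$ is NP-complete for every finite monoid $M$.
\end{enumerate}
\end{theorem}

Our starting point is an idea of Raghavendra and Weitz \cite{RW17}, who used it to bound the coefficients of Sum-of-Squares proofs. They replace each solution by the vector of its low-degree monomials and study the moment matrix of a set $S$ of solutions. The kernel of this matrix consists of the polynomials that vanish on $S$. When the kernel contains only consequences of the constraints, a condition they call completeness, evaluating a proof on $S$ captures everything that matters about it.

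We turn this idea into a search algorithm. The indicator of the constraint \eqref{eq:global} over a $p$-group is a polynomial of bounded degree modulo $p$. Hence a set of solutions with the correct kernel modulo $p$ contains a solution of \eqref{eq:global} whenever one exists. The main work, done in Theorem~\ref{thm:main}, is to construct such a set of polynomial size. The construction calls the algorithm for the underlying CSP as a black box, and it does not depend on the maps $g_i$ or the target $h$.

The work \cite{RW17} also led to the study of ideal membership for CSPs, which asks whether a given low-degree polynomial vanishes on all solutions \cite{Mas21,BR22,BM26}. Those papers concern characteristic zero, and a set of solutions can have the correct kernel there while having the wrong kernel modulo $p$. Remark~\ref{rem:parity} gives an example.

Several ingredients of the proof have precedents. Closing a small set of witnesses under a polymorphism is the basis of the algorithm of Bulatov and Dalmau for Mal'tsev constraints \cite{BD06}. Keeping only a linear basis of the points generated goes back at least to Karr \cite{Kar76}. The way in which we extract a linear structure from a minimal counterexample is modeled on the analysis of critical relations by Kearnes and Szendrei \cite{KS12}.

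Our second result says that Theorem~\ref{thm:dichotomy} covers all the monoids that it could.

\begin{theorem}\label{thm:counter}
Let $M$ be a finite monoid that is not a $p$-group for any prime $p$. There is a language $\Gamma$ containing all constants, with $\CSP(\Gamma)$ in P, such that:
\begin{itemize}
\item If $M$ is not a group, then $\CSP(\Gamma,M)$ is NP-complete.
\item If $M$ is a group, then a polynomial-time algorithm for $\CSP(\Gamma,M)$ would decide 3-SAT with $m$ clauses in time $2^{O(\sqrt m\log m)}$, contradicting ETH.
\end{itemize}
\end{theorem}

For cyclic groups, hardness under ETH is due to \cite{BGG19}, and our proof is a small adaptation of their reduction. The main new result of the paper is the algorithm.

\section{Preliminaries}\label{sec:prelims}

Throughout, $D$ is a finite set, $p$ is a prime, and $[n]=\{1,\dots,n\}$. For $x\in D^n$ and $J\subseteq[n]$ we write $x_J\in D^J$ for the restriction of $x$ to $J$. Running times are for fixed $D$, $\Gamma$, $p$, degree bound and monoid. The trivial group counts as a $p$-group.

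\subsection{Constraint Languages}

A \emph{constraint language} $\Gamma$ is a finite set of relations on $D$. An instance of $\CSP(\Gamma)$ applies relations of $\Gamma$ to tuples of variables, and we write $R\subseteq D^n$ for its set of solutions. The \emph{constants} are the unary relations $\{a\}$ for $a\in D$, and $\Gamma^*$ denotes $\Gamma$ together with all constants.

An operation $t\colon D^k\to D$ acts on tuples coordinate by coordinate. It is a \emph{polymorphism} of $\Gamma$ if every relation of $\Gamma$ is closed under $t$. In that case the solution set of every instance is closed under $t$ as well.

\begin{definition}
An operation $t\colon D^k\to D$ with $k\ge2$ is an \emph{idempotent WNU} if, for all $a,b\in D$,
\[
t(a,\dots,a)=a\qquad\text{and}\qquad t(b,a,\dots,a)=t(a,b,a,\dots,a)=\dots=t(a,\dots,a,b).
\]
\end{definition}

We use the dichotomy theorem in the following form. The algorithm is due to Bulatov \cite{Bul17} and Zhuk \cite{Zhu20}, and the hardness follows from \cite{BJK05,MM08}.

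\begin{theorem}\label{thm:BZ}
If $\Gamma$ has an idempotent WNU polymorphism, then $\CSP(\Gamma^*)$ is in P. Otherwise $\CSP(\Gamma^*)$ is NP-complete.
\end{theorem}

For $J\subseteq[n]$ and $a\in D^J$, let $R_a=\{x\in R: x_J=a\}$. If $R$ is closed under an idempotent operation, then so is $R_a$. A \emph{pinning oracle} for $R$ receives $J$ and $a$, and returns an element of $R_a$ or reports that there is none. When $\CSP(\Gamma^*)$ is in P, the solution set of an instance has a polynomial-time pinning oracle: impose $a$ using constants, and then fix the other variables one at a time.

\subsection{Complete Sets of Solutions}

A function $f\colon D^n\to\F_p$ has \emph{degree at most $d$} if it is a sum of functions that each depend on at most $d$ variables. Equivalently, it is a polynomial of degree at most $d$ in the indicators of the events $x_i=a$.

\begin{definition}
A subset $S\subseteq R$ is \emph{$d$-complete for $R$ modulo $p$} if every function $f\colon D^n\to\F_p$ of degree at most $d$ that vanishes on $S$ vanishes on $R$.
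\end{definition}

Assume $1\le d\le n$. For each $d$-element set $J\subseteq[n]$, let $V_J$ be the vector space over $\F_p$ with basis $\{e_a:a\in D^J\}$. Put $V=\bigoplus_J V_J$, and call the summands \emph{blocks}. The \emph{moment vector} of $x\in D^n$ is
\[
\vv(x)=(e_{x_J})_J\in V .
\]
The functions of degree at most $d$ are exactly the linear functions of $\vv(x)$. Therefore $S$ is $d$-complete if and only if
\[
\spn\vv(S)=\spn\vv(R).
\]
Over the reals this span is the range of the moment matrix used in \cite{RW17}. Modulo $p$ that matrix can lose rank through cancellation, so we work with the span directly.

\section{Examples of Low-Degree Global Constraints}\label{sec:examples}

If the indicator of a global constraint has degree at most $d$, then a $d$-complete set meets the constraint whenever $R$ does. In this section we collect constraints to which this applies. The first lemma is standard.

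\begin{lemma}\label{lem:pgroup}
Let $G$ be a finite $p$-group. For all maps $g_1,\dots,g_n\colon D\to G$ and all $h\in G$, the indicator of \eqref{eq:global}, viewed as a function to $\F_p$, has degree at most $|G|-1$.
\end{lemma}
\begin{proof}
Let $I$ be the ideal of the group algebra $\F_p[G]$ spanned by the elements $g-1$. As $G$ is a $p$-group, $I$ is nilpotent \cite{Jen41}. Its powers strictly decrease until they reach zero, and $\dim I=|G|-1$, so $I^{|G|}=0$. With all products taken in increasing order of $i$, we get
\[
\prod_{i=1}^n g_i(x_i)=\prod_{i=1}^n\bigl(1+(g_i(x_i)-1)\bigr)=\sum_{|J|<|G|}\ \prod_{i\in J}\bigl(g_i(x_i)-1\bigr).
\]
The coefficient of $h$ on the left is the indicator of \eqref{eq:global}. On the right it is a sum of functions of fewer than $|G|$ variables.
\end{proof}

\paragraph{\textsc{Congruences}.} A system of $s$ congruences $\sum_i w_{j,i}(x_i)\equiv r_j \pmod{p^e}$, with arbitrary weights $w_{j,i}\colon D\to\Z$, is one equation over the $p$-group $\Z_{p^e}^s$.

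\paragraph{\textsc{Modular Cardinality}.} We may prescribe, for every $a\in D$, the number of variables equal to $a$ modulo $p^e$. This is the modular version of the problem in \cite{BM10}, and it consists of $|D|$ congruences.

\paragraph{\textsc{Polynomial Equations}.} If $f_1,\dots,f_s\colon D^n\to\F_p$ have degree at most $e$, then the indicator of $f_1=\dots=f_s=0$ is $\prod_j(1-f_j^{p-1})$. It has degree at most $se(p-1)$.

\medskip
Combining these examples with Theorem~\ref{thm:main} below gives the following.

\begin{corollary}\label{cor:examples}
Let $\Gamma$ have an idempotent WNU polymorphism, and fix $p$, $e$ and $s$. In polynomial time one can find a solution of an instance of $\CSP(\Gamma)$, or decide that none exists, subject to any one of the following:
\begin{itemize}
\item $s$ weighted congruences modulo $p^e$;
\item prescribed multiplicities of all values modulo $p^e$;
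\item $s$ polynomial equations of degree at most $e$ over $\F_p$.
\end{itemize}
\end{corollary}

\begin{remark}\label{rem:parity}
It is tempting to build a complete set from one solution for each feasible assignment to a few variables, and then to close it under the polymorphism. This fails modulo $p$. Let $R=\{0,1\}^n$ with $t(a,b,c)=a\oplus b\oplus c$, and let $S$ consist of the vectors of even weight. Then $S$ is closed under $t$, and it has the same projection as $R$ to every $n-1$ coordinates. Moreover, no nonzero real multilinear polynomial of degree below $n/2$ vanishes on $S$. Yet $\sum_i x_i$ vanishes on $S$ modulo $2$, so $S$ is not even $1$-complete. The proof of Theorem~\ref{thm:main} shows that linear obstructions of this kind are the only ones.
\end{remark}

\subsection{Limitations}

Our method uses one prime at a time, and Theorem~\ref{thm:counter} shows that this is necessary for a result about all languages. Particular languages can do better. For example, 2-SAT is tractable for every modulus \cite{BGG19}. We do not classify the tractable languages for a given modulus with two prime factors. We also treat feasibility only, so the optimization theorem of \cite{NSZ19} is not a special case of our result. Finally, the exponent of the running time grows with the order of the group and with the arity of the polymorphism.

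\section{Weak Near-Unanimity Yields Small Complete Sets}\label{sec:main}

We now prove the main theorem. Fix an idempotent WNU $t\colon D^k\to D$.

\begin{theorem}\label{thm:main}
Fix a prime $p$ and an integer $d\ge1$. There is a deterministic polynomial-time algorithm that, given a pinning oracle for a set $R\subseteq D^n$ closed under $t$, outputs a subset of $R$ of size at most $(n|D|)^d$ that is $d$-complete for $R$ modulo $p$.
\end{theorem}

The obstructions of Remark~\ref{rem:parity} take the following form. Let $U\subseteq D^n$ be closed under $t$. A map $\psi$ from $U$ to an abelian group is an \emph{averaging map} if
\begin{equation}\label{eq:avg}
k\cdot\psi\bigl(t(x^1,\dots,x^k)\bigr)=\psi(x^1)+\dots+\psi(x^k)\qquad\text{for all }x^1,\dots,x^k\in U .
\end{equation}
All averaging maps can be detected by a single small set. We prove this in Section~\ref{sec:averaging}.

\begin{lemma}\label{lem:walk}
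Let $U\subseteq D^n$ be nonempty and closed under $t$. With $n|D|$ calls to a pinning oracle for $U$, one can compute in polynomial time a set $Y(U)\subseteq U$ such that every averaging map that vanishes on $Y(U)$ vanishes on $U$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n<d$, we list all of $R$. Otherwise we build a set $S\subseteq R$ in three steps.
\begin{enumerate}
\item For all $d$-element sets $J,J'$, possibly equal, and every $a\in D^{J\cup J'}$ with $R_a\neq\emptyset$, add one element of $R_a$ to $S$.
\item For every $d$-element set $J$ and every $a\in D^J$ with $R_a\ne\emptyset$, add $Y(R_a)$ to $S$.
\item While there are $x^1,\dots,x^k\in S$ with $\vv(t(x^1,\dots,x^k))\notin\spn\vv(S)$, add $t(x^1,\dots,x^k)$ to $S$.
\end{enumerate}
Each round of Step 3 increases the dimension of the span, so there are at most $\dim V\le(n|D|)^d$ rounds. All three steps therefore take polynomial time. We output a subset of $S$ whose moment vectors form a basis of $\spn\vv(S)$. It remains to show that the spaces
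\[
W=\spn\vv(S)\qquad\text{and}\qquad E=\spn\vv(R)
\]
are equal. Clearly $W\subseteq E$.

\medskip\noindent\emph{Linearizing the polymorphism.}
Define a $k$-linear map on each block $V_J$ by sending $(e_{a^1},\dots,e_{a^k})$ to $e_{t(a^1,\dots,a^k)}$. Let $T\colon V^k\to V$ apply these maps block by block. Then
\[
T\bigl(\vv(x^1),\dots,\vv(x^k)\bigr)=\vv\bigl(t(x^1,\dots,x^k)\bigr).
\]
By multilinearity, $E$ is closed under $T$ because $R$ is closed under $t$, and $W$ is closed under $T$ because Step 3 has terminated. Note that each block of $T(z_1,\dots,z_k)$ depends only on the same block of the arguments, and it is zero if one of the arguments is zero in that block.

\medskip\noindent\emph{A minimal counterexample.}
Suppose $W\neq E$. Choose an inclusion-minimal family $\cI$ of blocks on which $W$ and $E$ have different projections. By Step 1 their projections to any one or two blocks agree, so $\cI$ contains three distinct blocks $J_1,J_2,J_3$. From now on we discard all blocks outside $\cI$, keeping the notation $\vv$, $W$, $E$ and $T$. The spaces $W\subsetneq E$ are still closed under $T$.

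For $i=1,2,3$, let $E_i$ consist of the vectors of $E$ that are zero outside the block $J_i$. By minimality of $\cI$, every vector of $E$ agrees with some vector of $W$ outside $J_i$. That is,
\begin{equation}\label{eq:split}
E=W+E_i\qquad(i=1,2,3).
\end{equation}
We claim that for $z_1,\dots,z_k\in E$, the vector $T(z_1,\dots,z_k)$ lies in $W$ in each of the following two cases:
\begin{itemize}
\item[(A)] one argument lies in $E_1\cap W$;
\item[(B)] arguments in two different positions lie in $E_1$.
\end{itemize}
In both cases we move all arguments into $W$ without changing the value of $T$.

In case (A), leave the special argument as it is. Using \eqref{eq:split}, subtract a vector of $E_2$ from each other argument so that the result lies in $W$. The block $J_1$ of each argument is unchanged. All other blocks of the value are zero before and after the change, because the special argument is zero there.

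In case (B), let $u,u'\in E_1$ be the special arguments. Move $u$ into $W$ by subtracting a vector of $E_2$, move $u'$ into $W$ by subtracting a vector of $E_3$, and move each remaining argument into $W$ by subtracting a vector of $E_2$. Again the block $J_1$ of each argument is unchanged. The new $u$ is supported on $J_1$ and $J_2$, and the new $u'$ is supported on $J_1$ and $J_3$. So in every block other than $J_1$, one of the two is zero, and the value is zero there before and after the change. This proves the claim.

\medskip\noindent\emph{The quotient map is linear on each fiber.}
Define $\psi\colon R\to E/W$ by $\psi(x)=\vv(x)+W$. This map vanishes on $S$. It is not identically zero, since $W\ne E$. Choose $y\in R$ with $\psi(y)\neq0$, let $a=y_{J_1}$, and put $U=R_a$.

For $s\in[k]$ and $u\in E_1$, let
\[
L_s(u)=T\bigl(\vv(y),\dots,\vv(y),u,\vv(y),\dots,\vv(y)\bigr),
\]
with $u$ in position $s$. Then $L_s$ is a linear map from $E_1$ to $E_1$, and by (A) it sends $E_1\cap W$ into $W$. By \eqref{eq:split}, every class of $E/W$ has a representative in $E_1$. Hence there is a well-defined linear map $A_s$ on $E/W$ with $A_s(u+W)=L_s(u)+W$ for all $u\in E_1$.

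Now let $x^1,\dots,x^k\in U$, and choose $u_s\in E_1$ with $\vv(x^s)-u_s\in W$. Thus $\psi(x^s)=u_s+W$. Since $W$ is closed under $T$,
\[
T\bigl(\vv(x^1)-u_1,\ \dots,\ \vv(x^k)-u_k\bigr)\in W .
\]
Expand this expression by multilinearity. The term containing no $u_s$ is $\vv(t(x^1,\dots,x^k))$. The terms containing two or more of them lie in $W$ by (B). The term containing only $u_s$ is supported on the block $J_1$, where each $\vv(x^l)$ agrees with $\vv(y)$, so it equals $-L_s(u_s)$. We conclude that
\begin{equation}\label{eq:linear}
\psi\bigl(t(x^1,\dots,x^k)\bigr)=\sum_{s=1}^k A_s\,\psi(x^s)\qquad\text{for all }x^1,\dots,x^k\in U .
\end{equation}

\medskip\noindent\emph{The quotient map is an averaging map.}
We now use the identities satisfied by $t$. Let $x\in U$ and $\delta(x)=\psi(x)-\psi(y)$. Since $t(y,\dots,y)=y$, equation \eqref{eq:linear} gives $\sum_sA_s\psi(y)=\psi(y)$. So \eqref{eq:linear} can be rewritten as
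\begin{equation}\label{eq:centered}
\delta\bigl(t(x^1,\dots,x^k)\bigr)=\sum_{s=1}^kA_s\,\delta(x^s).
\end{equation}
Put $x$ in position $s$ and $y$ in all other positions. The right side becomes $A_s\delta(x)$, and the left side does not depend on $s$ because $t$ is a WNU. Hence $A_1\delta(x)=\dots=A_k\delta(x)$. Putting $x$ in all positions then gives
\[
k\cdot A_s\,\delta(x)=\delta(x)\qquad\text{for all $s\in[k]$ and $x\in U$.}
\]
Multiplying \eqref{eq:centered} by $k$ and adding $k\psi(y)$ to both sides now yields \eqref{eq:avg}. No division by $k$ is involved, so this holds even when $p$ divides $k$.

Thus $\psi$ is an averaging map on $U=R_a$. It vanishes on $Y(R_a)$, which is contained in $S$ by Step 2. By Lemma~\ref{lem:walk} it vanishes on $U$, contradicting $\psi(y)\ne0$. Therefore $W=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
For the first part, Theorem~\ref{thm:BZ} provides a polynomial-time pinning oracle for the solution set $R$. Compute a $|G|$-complete set $S$ by Theorem~\ref{thm:main}, and test \eqref{eq:global} on each of its elements. If none of them satisfies it, then the indicator of \eqref{eq:global} vanishes on $S$. By Lemma~\ref{lem:pgroup} and completeness, it then vanishes on $R$.

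For the second part, membership in NP is clear, and $\CSP(\Gamma^*)$ is NP-complete by Theorem~\ref{thm:BZ}. If $\Gamma=\Gamma^*$, we use a global constraint in which all maps and the target are the identity element. In general, take an instance of $\CSP(\Gamma^*)$. We may assume that no variable is pinned to two different constants. For each $a\in D$, merge all variables pinned to $a$ into a single variable $z_a$, and delete the constraints that use constants. Index the standard basis of $\Z_p^{|D|}$ by $D$. Let $z_a$ contribute the basis vector indexed by $a$ when $z_a\neq a$, and zero when $z_a=a$. Let all other variables contribute zero. The sum is zero exactly when $z_a=a$ for all $a$, so the new instance is equivalent to the old one.
\end{proof}

\section{Global Constraints That Break the Dichotomy}\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. A monoid that is not a group can impose a separate condition on every variable. A group whose order has two prime factors can combine low-degree tests in two different characteristics.

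\subsection{A First Example}

Suppose that $M$ is not a group. Every element of a finite monoid has an idempotent power, and if that power is always $1$ then the monoid is a group. So $M$ contains an element $e\ne1$ with $e^2=e$.

Let $D=\Z_3$, and let $\Gamma$ consist of the equation $x+y+z=1$ and the constants. Then $\CSP(\Gamma)$ is solved by Gaussian elimination. Set $g_i(0)=g_i(1)=1$ and $g_i(2)=e$ for every $i$, and take the target $h=1$. The global constraint holds exactly when no variable equals $2$. On $\{0,1\}$, the equation $x+y+z=1$ in $\Z_3$ says that exactly one of the three variables is $1$. Hence $\CSP(\Gamma,M)$ contains positive 1-in-3-SAT, which is NP-complete \cite{Sch78}.

\subsection{A Horn System}

Now suppose that $M$ is a group whose order is divisible by distinct primes $p$ and $q$. By Cauchy's theorem it contains an element $\alpha$ of order $p$ and an element $\beta$ of order $q$. Let $\Gamma$ consist of the Boolean relation $z=x\wedge y$ and the constants. This is a Horn language, so $\CSP(\Gamma)$ is in P. As in \cite{BGG19}, we use Horn clauses to compute the monomials of the polynomials of Barrington, Beigel and Rudich \cite{BBR94}.

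Take a 3-CNF formula with $m\ge2$ clauses and $n\le3m$ variables, and let $u(x)$ be the number of clauses falsified by $x$. Choose a power $P$ of $p$ and a power $Q$ of $q$ with
\[
\sqrt m<P\le p\sqrt m\qquad\text{and}\qquad\sqrt m<Q\le q\sqrt m .
\]
Let $f(x)\in\{0,1\}$ indicate that $P$ divides $u(x)$, and let $f'(x)\in\{0,1\}$ indicate that $Q$ divides $u(x)$. Since $0\le u(x)\le m<PQ$, the formula is satisfied by $x$ if and only if $f(x)=f'(x)=1$. The elements $1$, $\alpha$ and $\beta$ all differ from $\alpha\beta$, so this is equivalent to
\begin{equation}\label{eq:two}
\alpha^{f(x)}\beta^{f'(x)}=\alpha\beta .
\end{equation}

By Lemma~\ref{lem:pgroup} applied to $\Z_P$, the function $f$ has degree less than $P$ modulo $p$ in the indicators of the clauses. It therefore has degree less than $3P$ in $x$. The same holds for $f'$, with $q$ and $Q$. With $d=3\max(P,Q)=O(\sqrt m)$, we can write
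\[
f(x)\equiv\sum_{|J|\le d}c_J\prod_{i\in J}x_i\pmod p,\qquad
f'(x)\equiv\sum_{|J|\le d}c'_J\prod_{i\in J}x_i\pmod q .
\]
The coefficients are obtained by M\"obius inversion from the values on inputs of weight at most $d$, in time $2^{O(\sqrt m\log m)}$.

Introduce a variable $y_J$ for each $J\subseteq[n]$ with $|J|\le d$. Impose $y_\emptyset=1$, and for $|J|\ge2$ impose $y_J=y_{J\setminus\{i\}}\wedge y_{\{i\}}$, where $i=\max J$. Add a copy $y'_J$ of each variable through the constraint $y'_J=y_J\wedge y_J$. The solutions of this instance correspond to the assignments $x\in\{0,1\}^n$, with $y_J=y'_J=\prod_{i\in J}x_i$. Order the variables so that all $y_J$ precede all $y'_J$. Then the global constraint
\[
\prod_J\alpha^{c_Jy_J}\cdot\prod_J\beta^{c'_Jy'_J}=\alpha\beta
\]
is exactly \eqref{eq:two}. The instance has size $2^{O(\sqrt m\log m)}$, so a polynomial-time algorithm for $\CSP(\Gamma,M)$ decides the formula in time $2^{O(\sqrt m\log m)}$. ETH rules out time $2^{o(m)}$ for 3-SAT \cite{IPZ01}. This completes the proof of Theorem~\ref{thm:counter}.

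\section{Averaging Maps}\label{sec:averaging}

It remains to prove Lemma~\ref{lem:walk}. We fix the variables one at a time, and record one witness for each value available along the way. The difficulty is that a nonconstant averaging map might become constant after we fix a variable, without being noticed by the witnesses. To prevent this, we choose a value into which all of the available values have been mixed by $t$.

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
We define nonempty sets $U=U_0\supseteq U_1\supseteq\dots\supseteq U_n$, where $U_j$ is obtained from $U$ by fixing the first $j$ variables. Each $U_j$ is closed under $t$, because $t$ is idempotent.

Suppose that $U_{j-1}$ has been defined. For $c\in D$, let $F_c=\{x\in U_{j-1}:x_j=c\}$. Using $|D|$ oracle calls, find the values $c_1,\dots,c_r$ for which $F_c$ is nonempty, and add one element of each of these sets to $Y(U)$. Define
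\[
b_1=c_1,\qquad b_l=t(b_{l-1},c_l,\dots,c_l)\quad\text{for }l=2,\dots,r .
\]
Since $U_{j-1}$ is closed under $t$, each $F_{b_l}$ is nonempty. Put $U_j=F_{b_r}$.

Let $\psi$ be an averaging map on $U$ that vanishes on $Y(U)$. We first show that, in the notation of stage $j$ and for $l\ge2$, if $\psi$ is constant on $F_{b_l}$ then it is constant on $F_{b_{l-1}}$ and on $F_{c_l}$. Take $y,y'\in F_{b_{l-1}}$ and $z,z'\in F_{c_l}$. The three tuples
\[
t(y,z,z,\dots,z),\qquad t(y',z,z,\dots,z),\qquad t(y,z',z,\dots,z)
\]
lie in $F_{b_l}$, so $\psi$ takes the same value on all of them. Multiplying this value by $k$ and using \eqref{eq:avg} gives
\[
\psi(y)+(k-1)\psi(z)=\psi(y')+(k-1)\psi(z)=\psi(y)+\psi(z')+(k-2)\psi(z).
\]
Hence $\psi(y)=\psi(y')$ and $\psi(z)=\psi(z')$, as claimed.

Apply this for $l=r,r-1,\dots,2$. It follows that if $\psi$ is constant on $U_j$, then it is constant on each of $F_{c_1},\dots,F_{c_r}$. Each of these sets contains an element of $Y(U)$, and together they cover $U_{j-1}$. So in that case $\psi$ vanishes on $U_{j-1}$.

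The set $U_n$ is a single point, so $\psi$ is constant on it. By downward induction on $j$, the map $\psi$ vanishes on $U_0=U$.
\end{proof}

\begin{remark}
The solution set of a tractable CSP need not have a generating set of polynomial size under its polymorphism. For example, the solutions of the clause-free instance $\{0,1\}^n$, restricted to pairs of the form $(x,\bar x)$ and closed under conjunction, give the relation $\bigwedge_i\neg(x_i\wedge x'_i)$. Its $2^n$ maximal elements must all appear in any set that generates it under conjunction. Theorem~\ref{thm:main} shows that small generating sets always exist, and can be found, once each solution is replaced by its moment vector.
\end{remark}

\end{document}
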